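# Trapping atoms in three dimensions with attractive vacuum forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum vacuum forces pull atoms toward nearby surfaces, and an Earnshaw-type theorem is usually taken to forbid them from trapping an atom in its electronic ground state. An existing proposal evades the theorem with a laser and a very sharp material resonance. Here we show that, in principle, neither is needed. For a level with angular momentum $J\ge1$ the vacuum shift is a matrix, and its highest eigenvalue can have a three-dimensional minimum between a few static dielectric bodies. The atom stays in its electronic ground level and scatters no light, and its lifetime grows exponentially with the semiclassical parameter. We bound the trap depth for all structures and give a geometry that attains the optimal constant for $J=3/2$. Real ground-level atoms appear too weakly anisotropic to be bound this way. The same mechanism, however, traps an alkali atom that is weakly dressed with a Rydberg level near an ordinary metal.

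## I. Introduction

Fluctuations of the electromagnetic vacuum shift the levels of an atom by an amount that depends on its distance from nearby matter. The resulting London–van der Waals and Casimir–Polder forces [1] become dominant within about 100 nm of a surface. Experiments that couple cold atoms to nanophotonic devices [2] spend optical power to resist them. It is natural to ask whether forces this strong could themselves confine an atom.

Chang, Sinha, Taylor and Kimble [3] showed that they can, given two ingredients. A plasmon resonance of quality factor $Q$ makes the excited-state potential strongly repulsive, and a uniform laser mixes a little of that state into the ground state. Their trap confines the motion normal to a plane. Its excited-state fraction scales as $1/Q$ and its optimized photon scattering rate as $Q^{-1/2}$, so both vanish only for a lossless material. Their example reaches a lifetime of 15 ms with $Q=10^7$, whereas real metals have $Q<10^2$.

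Here we obtain a trap that confines in all three dimensions, needs no resonance, and has no excited-state population. It exists for every ground level with $J\ge1$ and a nonzero tensor shift, and for no level with $J\le1/2$. We prove an exponential lower bound on its lifetime and a structure-independent upper bound on its depth. We then restore the uniform laser of Ref. [3], which extends the trap to alkali atoms while still requiring no resonance.

The no-go theorem of Rahi, Kardar and Emig [4] states that the equilibrium Casimir free energy of nonmagnetic bodies in vacuum has a nonpositive Laplacian. Proposals for atoms have therefore combined vacuum forces with optical gradients [5,6], or used the resonant shift of an excited atom [3,7]. Liu and Xie [8] recently stabilized a nanoparticle theoretically by rotating the surrounding bodies. Closest in aim to our work is the search by Shajesh and co-workers for a vacuum analogue of the spinning-top levitator [9,10], which has so far mapped the instabilities of an atom of fixed orientation near a ring.

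We borrow the idea of using an upper adiabatic branch from magnetic traps for low-field seekers [11] and from dressed potentials [12]. Internal structure has also been used to evade the optical Earnshaw theorem [13]. To our knowledge, it has not been shown before that static vacuum forces alone can form such a trap.

## II. Vacuum shifts of a degenerate level

We consider an electronic ground level of angular momentum $J$, at zero temperature, near nonmagnetic reciprocal bodies. As in Ref. [3], we work to second order in the electric dipole coupling, and we use Gaussian units. The shifts are assumed small compared with the spacing to other levels. Degenerate perturbation theory turns the usual expression [14] into a matrix on the $2J+1$ sublevels,

$$V(\mathbf r)=-\frac{\hbar}{2\pi}\int_0^\infty d\xi\;\hat\alpha_{ij}(i\xi)\,G_{ij}(\mathbf r,i\xi).\tag{1}$$

Here $G$ is the field reflected back to $\mathbf r$ per unit dipole at $\mathbf r$. Because $G$ is symmetric, only the scalar and tensor polarizabilities enter:

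$$\hat\alpha_{ij}=\alpha_0\delta_{ij}+\alpha_2T_{ij},\qquad T_{ij}=\frac{3}{J(2J-1)}\Big[\tfrac12\{J_i,J_j\}-\tfrac13J(J+1)\delta_{ij}\Big].\tag{2}$$

For $J\le1/2$ the tensor term is absent. We write $-U$ for the shift at the trap center averaged over sublevels.

A Rydberg level near good conductors has the same structure. Its shift is the image energy $-\frac12d_id_jG_{ij}(\mathbf r,0)$ projected on the level [15]. For a $P_{3/2}$ level, $\langle\cos^2\vartheta\rangle=1/5$ in the states $m=\pm3/2$, so the role of $\alpha_2/\alpha_0$ is played by $-2/5$.

For any fixed internal state $\chi$, the energy $\langle\chi|V(\mathbf r)|\chi\rangle$ is negative and superharmonic (Appendix A). The lowest eigenvalue of $V$ is a minimum over such functions, so it is also superharmonic and cannot form a well. This is the no-go theorem, and it settles the case $J\le1/2$. The highest eigenvalue is a *maximum* over such functions, and the argument does not apply to it. A slowly moving atom can follow this branch adiabatically.

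## III. A static vacuum force trap

We place four identical small bodies at positions $R\mathbf n_a$, where

$$\mathbf n_a=\big(\pm\sin\theta/\sqrt2,\ \pm\sin\theta/\sqrt2,\ \pm\cos\theta\big)$$

and the product of the three signs is positive. They form a regular tetrahedron when the Legendre polynomial $P_2(\cos\theta)$ vanishes. The bodies may be spheres of any dielectric, or thin conducting needles that point at the center. If $\beta(i\xi)$ is their polarizability, the relevant anisotropy of the atom is

$$\eta=\int\alpha_2\beta\,d\xi\Big/\int\alpha_0\beta\,d\xi .$$

The mechanism is simplest for $J=3/2$. The five matrices

$$(\gamma_1,\gamma_2,\gamma_3)=\tfrac{2}{\sqrt3}(T_{yz},T_{zx},T_{xy}),\qquad\gamma_4=T_{zz},\qquad\gamma_5=(T_{xx}-T_{yy})/\sqrt3$$

then anticommute and square to one [16]. In the near field and close to the regular tetrahedron, with $\mathbf x=\mathbf r/R$, we find (Appendix B)

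$$V/U\simeq-1-\kappa|\mathbf x|^2-b\gamma_4-g\,(x\gamma_1+y\gamma_2+z\gamma_3).\tag{3}$$

The omitted terms are of order $\eta|\mathbf x|^2$ and $|\mathbf x|^3$. The coefficients, with $\kappa$ and $g$ evaluated at the regular tetrahedron, are

| bodies | $\kappa$ | $g$ | $b$ |
|---|---|---|---|
| spheres | $5$ | $4\eta/3$ | $\eta P_2(\cos\theta)/2$ |
| needles | $9/2$ | $3\eta$ | $\eta P_2(\cos\theta)$ |

The eigenvalues of Eq. (3) form two Kramers doublets,

$$\lambda_\pm/U=-1-\kappa|\mathbf x|^2\pm\sqrt{b^2+g^2|\mathbf x|^2}.\tag{4}$$

For $b=0$ the upper branch rises linearly in every direction, while the attraction lowers it only quadratically. It therefore forms a conical well of depth

$$D_0=\frac{g^2U}{4\kappa}\,[1+O(\eta)].\tag{5}$$

To leading order this is $4\eta^2U/45$ for spheres and $\eta^2U/2$ for needles. Physically, a displaced atom on this branch turns its least polarizable axis toward the strongest reflected field.

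At the tip of the cone the branches touch and the atom can change branch. A slight distortion of the tetrahedron removes this leak, as the bias field does in an Ioffe trap. It opens a gap $\Delta=2|b|U$ and gives the harmonic well $U(g^2/2|b|-\kappa)|\mathbf x|^2$, which confines for small $b$.

This is not special to $J=3/2$. *For every $J\ge1$ with $\eta\ne0$, there is a static arrangement of at most six spheres for which the highest eigenvalue of $V$ has a nondegenerate three-dimensional minimum, separated by a gap from all other branches.* Appendix B proves this and shows that the minimum survives small corrections from finite sphere size, multiple scattering and retardation.

We next ask how much deeper a better structure could make the well. Let $\eta_*<1$ be the largest fractional deviation of the polarizability from $\alpha_0$, over all internal states, directions and imaginary frequencies. *For any structure, including retardation, every well on every branch has depth*

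$$D\le\frac{\eta_*^2}{1-\eta_*}\,U.\tag{6}$$

The no-go theorem for atoms is the case $\eta_*=0$. *If $J=3/2$ and $\alpha_2/\alpha_0=\eta$ is independent of frequency, with $|\eta|\le1/3$, then*

$$D\le\frac{\eta^2}{2(1-|\eta|)}\,U.\tag{7}$$

Both bounds are proved in Appendix C. By Eq. (5), four needles attain Eq. (7) as $\eta\to0$. The constant $1/2$ is therefore exact, and no structure improves on the needles at leading order.

An atom with a $J=1/2$ ground level can borrow this trap from an excited $J=3/2$ level, whose shift is Eq. (3) with $b=0$. Let a uniform laser, polarized along $z$, couple the two levels with Rabi frequency $\Omega$ and blue detuning $\delta$ at the center. It acts only on $m=\pm1/2$. The highest dressed doublet lies above the uncoupled states $m=\pm3/2$ by a gap $\Delta$ and has an excited-state fraction $P$, where

$$\Delta=\frac\hbar2\Big(\delta+\sqrt{\delta^2+\Omega^2}\Big),\qquad P=\frac{\hbar^2\Omega^2}{\hbar^2\Omega^2+4\Delta^2}.$$

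The linear term in Eq. (3) anticommutes with $\gamma_4$, so it couples this doublet only to $m=\pm3/2$. The squared matrix element is $Pg^2U^2|\mathbf x|^2$. Second-order perturbation theory then gives

$$\lambda(\mathbf x)-\lambda(0)\simeq\Big[P\Big(\frac{g^2U^2}{\Delta}-\kappa U\Big)-(1-P)\kappa_gU_g\Big]|\mathbf x|^2,\tag{8}$$

where $\kappa_g$ and $U_g$ describe the ground-state potential. The terms omitted at this order stay bounded as $\Delta\to0$. For any $P>0$, a small enough gap therefore produces a trap.

The highest eigenvalue of the dressed matrix is everywhere at least that of its excited-level block. The depth is thus at least $D_0-\Delta$, *however small $P$ is*. In Ref. [3] the excited-state fraction is fixed by the ratio of an attractive to a resonantly repulsive force. Here it is a free parameter, and no bare state is repelled.

## IV. Trap lifetime

The atom can be lost by tunneling out of the well, by a nonadiabatic change of branch, or, if it is dressed, by decay of the excited level at a rate $\Gamma_e$. The first two processes are controlled by the semiclassical parameter

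$$\Lambda=R\sqrt{MU}/\hbar,$$

where $M$ is the atomic mass. We count every decay as a loss, so recoil and transient heating need no separate treatment.

*For each gapped trap of Sec. III and all sufficiently large $\Lambda$, there is a state localized in the well whose survival probability at time $t$ is at least $1-t/\tau$, with*

$$\tau^{-1}\le\Gamma_e\langle P\rangle+C\,\frac U\hbar\,e^{-c\Lambda}.\tag{9}$$

The positive constants $c$ and $C$ depend only on the dimensionless potential, and $\langle P\rangle=P+O(\Lambda^{-1/2})$. Exponentially small losses are familiar from magnetic traps [17] and molecular predissociation [18]. Appendix D gives a direct proof that covers the present three-dimensional, degenerate case.

For the laser-free ground-level trap, the first term of Eq. (9) is absent and the lifetime is exponentially long for any $Q$. By comparison, the recoil-limited lifetime in Ref. [3] grows at most linearly with $Q$. Processes beyond Eq. (1), such as magnetic-dipole, quadrupole or two-quantum transitions between branches, are not included. They release only an energy of order $\Delta$, so the bodies do not induce them if they are transparent up to that frequency.

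We have not computed $c$, and the rest of this section consists of estimates. A useful measure of the well is the WKB action across the barrier of the cone,

$$S=\frac\pi8\sqrt{2\kappa}\,\Big(\frac g\kappa\Big)^2\Lambda,\tag{10}$$

which equals $\pi\eta^2\Lambda/6$ for needles. Atoms in their ground level typically have $|\eta|\lesssim0.1$, and $\Lambda\lesssim10^2$ at distances of several nanometers. This gives $S\lesssim1$, so the well exists but holds no long-lived state. Equations (6) and (7) leave little room to deepen it. We know of no real ground-level atom that the laser-free trap would bind.

Rydberg levels are far more favorable. Consider a cesium $P_{3/2}$ level of effective quantum number $n=100$, with $\eta=-2/5$ and $\langle d^2\rangle\simeq\frac52n^4e^2a_0^2$. Take $R=5\ \mu$m and metal spheroids of half-length $R/3$ and aspect ratio 5, for which $\beta\simeq0.009R^3$. The needle formulas give

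$$U=\frac{8\beta\langle d^2\rangle}{3R^6}\simeq\hbar\cdot2\pi\times46\ \text{MHz},\qquad\Lambda\simeq4\times10^3,\qquad D_0/k_B\simeq180\ \mu\text{K},\qquad S\simeq300.$$

Neither the needles nor the Rydberg orbit are very small compared with $R$, so these values indicate orders of magnitude.

Now dress the ground state with $\Delta=D_0/2$ and $P=0.03$, which requires $\Omega\simeq2\pi\times0.65$ MHz. Equation (8) gives a trap frequency of $2\pi\times16$ kHz and a ground-state width of 50 nm. The depth is about 90 $\mu$K. Both the gap and the depth exceed the vibrational quantum a hundredfold, so we expect decay to dominate Eq. (9).

The radiative rate of this level is about 300 s$^{-1}$ [19]. Absorption in the metal adds at most about $(4U/\hbar)\,\mathrm{Im}\beta/\mathrm{Re}\beta$, evaluated at the transition frequencies of a few GHz. For a conductivity of $4\times10^7$ S/m this is about 100 s$^{-1}$. Away from the center the excited fraction is approximately $P(1+\rho)/(1-\rho)^2$, with $\rho=(gU|\mathbf x|/\Delta)^2$, so zero-point motion roughly doubles it.

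The resulting scattering rate is about 25 s$^{-1}$, and the lifetime is a few tens of milliseconds. The example of Ref. [3] has a similar lifetime, but confines in one dimension, scatters about $10^6$ photons per second, and assumes $Q=10^7$. It remains a hundred times deeper and much tighter than ours.

## V. Outlook

We have shown that the no-go theorem constrains only the lowest branch of an atom's vacuum potential. Static, purely attractive forces can hold a higher branch in three dimensions, with a depth set by the square of the atomic anisotropy. The excited-state fraction and scattering rate, which in Ref. [3] vanish only as $Q\to\infty$, are then zero for ordinary dielectrics.

Turning this into an experiment requires a large $\eta^2\Lambda$. Rydberg levels supply it, and at fixed shape one can trade $S\propto n$ for a smaller and deeper trap, since $R\propto n^2$ and $D_0\propto n^{-2}$. The main obstacle is likely to be stray electric fields from the surfaces. We have neglected these, along with thermal radiation and the distortion of the laser field by the bodies. Heavy polar molecules and spinning nanorods combine a large anisotropy with a large mass, and may be better candidates for a trap with no light at all.

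## Appendix A: Reflected field

Let $k=\xi/c_0$, with $c_0$ the speed of light. The free-space field per unit dipole is the negative semidefinite operator

$$G_0=-4\pi k^2(\nabla\times\nabla\times{}+k^2)^{-1}.$$

Since $\epsilon(i\xi)>1$, the scattering operator $\mathcal T=[4\pi/(\epsilon-1)-G_0]^{-1}$ is positive on the bodies [4,20]. The reflected field $G_0\mathcal TG_0$ is therefore a sum of squares,

$$G(\mathbf r,i\xi)=\sum_s\mathbf E_s(\mathbf r)\mathbf E_s(\mathbf r)^{T},\qquad\mathbf E_s=G_0\mathcal T^{1/2}\mathbf f_s,$$

where the $\mathbf f_s$ form a real orthonormal basis. Outside the bodies each $\mathbf E_s$ satisfies $\nabla^2\mathbf E_s=k^2\mathbf E_s$, and $V$ is real-analytic.

We abbreviate $\frac{\hbar}{2\pi}\int d\xi\,\alpha_0\sum_s$ by $[\![\,\cdot\,]\!]$ and define the $3\times3$ matrix $a_\chi=(\alpha_2/\alpha_0)\langle\chi|T|\chi\rangle$. Then $\|a_\chi\|\le\eta_*$, and

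$$\langle\chi|V|\chi\rangle=-[\![\mathbf E\cdot(1+a_\chi)\mathbf E]\!],\qquad U=[\![E^2]\!].\tag{A1}$$

All dipole transitions from a ground level go upward, so $1+a_\chi\ge0$. It follows that

$$\nabla^2\langle\chi|V|\chi\rangle=-2\Big[\!\!\Big[k^2\mathbf E\cdot(1+a_\chi)\mathbf E+\sum_j\partial_j\mathbf E\cdot(1+a_\chi)\partial_j\mathbf E\Big]\!\!\Big]\le0 .$$

The image energy of a Rydberg level has the same form, with $k=0$.

## Appendix B: Potential of small bodies

In the near field a small body acts as a point dipole. With $\mathbf s=\mathbf n_a-\mathbf x$, a sphere contributes $\beta(1+3\hat{\mathbf s}\hat{\mathbf s}^T)/(Rs)^6$ to $G$. A needle contributes $\beta\mathbf F\mathbf F^T/R^6$, where

$$\mathbf F=\frac{3\mathbf s(\mathbf s\cdot\mathbf n_a)-s^2\mathbf n_a}{s^5}=2\mathbf n_a+9\mathbf n_a(\mathbf n_a\cdot\mathbf x)-3\mathbf x+O(|\mathbf x|^2).$$

Equation (1) becomes

$$\frac{V_{\rm sph}}U=-\frac14\sum_a\Big[\frac1{s^6}+\frac\eta2\,\frac{\mathbf s\cdot T\mathbf s}{s^8}\Big],\qquad\frac{V_{\rm ndl}}U=-\frac1{16}\sum_a\big[F^2+\eta\,\mathbf F\cdot T\mathbf F\big].\tag{B1}$$

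Define $Y=xT_{yz}+yT_{zx}+zT_{xy}$. The four directions satisfy

$$\sum_a\mathbf n_a=0,\qquad\sum_a\mathbf n_a\cdot T\mathbf n_a=4P_2(\cos\theta)\,T_{zz},\qquad\sum_a(\mathbf n_a\cdot\mathbf x)\,\mathbf n_a\cdot T\mathbf n_a=4\sin^2\theta\cos\theta\;Y .$$

Expanding Eq. (B1) therefore gives

$$V/U=-1-bT_{zz}-fY+V_2(\mathbf x)+O(|\mathbf x|^3),\tag{B2}$$

where $V_2$ is quadratic in $\mathbf x$ and bounded uniformly in $\theta$. The coefficient $b$ is as tabulated, and $f$ equals $4\eta\sin^2\theta\cos\theta$ for spheres and $9\eta\sin^2\theta\cos\theta$ for needles. For $J=3/2$ we have $g=\sqrt3f/2$.

At the regular tetrahedron the scalar part of $V_2$ is isotropic, so $\kappa$ follows from its Laplacian. At the center $\nabla^2s^{-6}=30$, $\nabla^2F^2=108$ and $F^2=4$. These give $\kappa=5$ for spheres and $\kappa=9/2$ for needles.

### 1. Levels with $J\ge3/2$

Choose $\theta$ on the side of the regular tetrahedron where $b>0$. At the center, the highest eigenvalue belongs to $m=0$ for integer $J$ and to $m=\pm1/2$ for half-integer $J$. Call the nonnegative value $m_0$. In the half-integer case the doublet stays degenerate at all positions by Kramers' theorem.

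The operator $Y$ has no matrix elements within this eigenspace. The quadratic term of the highest eigenvalue is thus

$$\langle m_0|V_2|m_0\rangle+\frac{f^2}{b}\sum_{|m|>m_0}\frac{|\langle m|Y|m_0\rangle|^2}{\langle m|T_{zz}|m\rangle-\langle m_0|T_{zz}|m_0\rangle}.\tag{B3}$$

All denominators are positive. The squared element to $m_0+1$ is a positive multiple of $x^2+y^2$. The squared element to $m_0-2$, which exists for $J\ge3/2$, is a positive multiple of $z^2$. The sum is therefore positive definite. As $\theta$ approaches the regular value, $b\to0$ while $f$ stays nonzero, so Eq. (B3) becomes positive definite.

### 2. Levels with $J=1$

Now the sum in Eq. (B3) confines only $x$ and $y$, and the first term must confine $z$. In the state $m=0$, each sphere contributes a positive multiple of

$$-\big[1+\tfrac\eta2(1-3\hat s_z^2)\big]/s^6 .$$

For a sphere on the equator this varies along the axis as $3(1+\eta)z^2$. The factor $1+\eta$ measures the transverse polarizability of this state. It is positive for any real atom, because the level has dipole transitions to levels with $J'\ne0$. We fix $\theta$ close enough to $\pi/2$ that the axial curvature is positive, while keeping $f\ne0$.

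Next we add two spheres at $\pm LR\hat{\mathbf z}$, each with polarizability $wL^6\beta$. They shift the scalar constant, add no linear term, and change $V_2$ by $O(w/L^2)$. They also change the bias to

$$b=\tfrac\eta2\big[P_2(\cos\theta)+w/2\big].$$

We take $L$ large enough to keep the axial curvature positive. Since $P_2(\cos\theta)<0$, a choice of $w>0$ makes $b$ small and positive. Equation (B3) is diagonal by symmetry, and it is now positive definite.

### 3. Corrections

Finite size, multiple scattering and retardation preserve the $D_{2d}$ symmetry of either arrangement, so the center remains stationary. Their effect on $V/U$ and its first two derivatives vanishes as the sphere radii become small compared with $R$, and $R$ small compared with the transition wavelengths. The gap and the positive Hessian therefore persist for finite values of these ratios.

## Appendix C: Bounds on the trap depth

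A branch $\lambda$ has depth at least $D$ at $\mathbf r_0$ if $\lambda\ge\lambda(\mathbf r_0)+D$ on the whole boundary of some bounded vacuum region containing $\mathbf r_0$. It thus suffices to find one low point on the boundary of any such region.

Start a Brownian motion with generator $\nabla^2$ at $\mathbf r_0$, and let it first reach the boundary at the point $\mathbf r_1$ and time $t_1$. Write $\mathbf E_0=\mathbf E(\mathbf r_0)$ and

$$e^{-k^2t_1}\mathbf E(\mathbf r_1)=\mathbf E_0+\mathbf e .$$

Since $\nabla^2\mathbf E=k^2\mathbf E$, the Feynman–Kac formula shows that $\mathbf e$ has zero mean. Let $a'$ be any fixed symmetric matrix. Using $e^{-k^2t_1}\le1$ and $1+a_\chi\ge1-\eta_*$, and completing the square in $\mathbf e$, we obtain

$$\begin{aligned}\mathbf E(\mathbf r_1)\cdot(1+a_\chi)\mathbf E(\mathbf r_1)&\ge(\mathbf E_0+\mathbf e)\cdot(1+a_\chi)(\mathbf E_0+\mathbf e)\\&\ge\mathbf E_0\cdot(1+a_\chi)\mathbf E_0+2\mathbf E_0\cdot(1+a')\mathbf e-\frac{|(a_\chi-a')\mathbf E_0|^2}{1-\eta_*}.\end{aligned}$$

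The quantity $[\![\mathbf E_0\cdot(1+a')\mathbf e]\!]$ does not depend on $\chi$ and has zero mean, so it is nonnegative on some path. At the end point of that path, Eq. (A1) gives, for all $\chi$ at once,

$$\langle\chi|V(\mathbf r_1)|\chi\rangle\le\langle\chi|V(\mathbf r_0)|\chi\rangle+\frac{[\![\,|(a_\chi-a')\mathbf E_0|^2]\!]}{1-\eta_*}.\tag{C1}$$

With $a'=0$ this is the matrix inequality $V(\mathbf r_1)\le V(\mathbf r_0)+\eta_*^2U/(1-\eta_*)$. The min–max principle then gives Eq. (6) for every branch.

For $J=3/2$ we use the inner product $(u,v)=\frac23\mathrm{Tr}\,uv$ on traceless symmetric matrices. Its norm $|u|$ bounds the operator norm. By the anticommutation of the $\gamma$ matrices, $v_{ij}T_{ij}$ has eigenvalues $\pm\frac32|v|$. Hence $u=\langle\chi|T|\chi\rangle$ satisfies $|u|\le1$, and $\eta_*=|\eta|$.

Write $[\![\mathbf E_0\mathbf E_0^T]\!]=U(\frac13+v)$ and $\mu=|v|$. Let $u_0=-\mathrm{sgn}(\eta)\,v/\mu$, or any unit matrix if $\mu=0$, and let $q=(u,u_0)\le1$. Then

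$$\langle\chi|V(\mathbf r_0)|\chi\rangle=\lambda_+(\mathbf r_0)+\tfrac32|\eta|\mu U(q-1).$$

Choosing $a'=t\eta u_0$ gives

$$[\![\,|(a_\chi-a')\mathbf E_0|^2]\!]\le\tfrac32\big(\tfrac13+\mu\big)\eta^2U(1-2tq+t^2).$$

With $K=(1+3\mu)/[2(1-|\eta|)]$ and $t_0=3\mu/(4|\eta|K)$, Eq. (C1) becomes

$$D\le\eta^2UK\max_{q\le1}\big[2t_0(q-1)+1-2tq+t^2\big].$$

If $t_0\ge1$, the choice $t=1$ shows that there is no well. Otherwise we take $t=t_0$, which removes $q$ and gives

$$\frac{D}{\eta^2U}\le K(1-t_0)^2\le K(1-t_0)=\frac{1}{2(1-|\eta|)}\Big[1+3\mu-3\mu\,\frac{1-|\eta|}{2|\eta|}\Big].$$

The bracket is at most one for $|\eta|\le1/3$, which proves Eq. (7).

## Appendix D: Loss from the trap

### 1. A nearly stationary state

In units of $R$ and $U$, the Hamiltonian is $H=p^2/2+V(\mathbf x)$, with $\mathbf p=-ih\nabla$ and $h=1/\Lambda$. After a shift of energy, the highest eigenvalue of $V$ is $\lambda=\frac12\sum_j\omega_j^2x_j^2+O(|\mathbf x|^3)$ with all $\omega_j>0$. The other eigenvalues at the origin are at most $-\Delta$. We construct a normalized state $\psi$, supported near the origin, with

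$$\|(H-E)\psi\|\le Ce^{-c/h}.\tag{D1}$$

Below, $C$ denotes constants independent of $h$.

Because of the gap, an analytic unitary $W(\mathbf x)$ brings $V$ near the origin to the block form $\lambda\Pi+V_-$, where $\Pi$ is a constant projector. It replaces $\mathbf p$ by $\mathbf p+h\mathbf A$, with $\mathbf A=-iW^\dagger\nabla W$. We write

$$W^\dagger HW=H_0+B,\qquad H_0=\frac{p^2}2+\frac12\sum_j\omega_j^2x_j^2+V_-(0).$$

The remainder $B$ has three parts: terms of degree at least three in the upper block, terms of degree at least one in the lower block, and $\frac h2\{\mathbf A,\mathbf p\}+\frac{h^2}2A^2$.

Let $N$ be the total oscillator number and $n_0=\lfloor\nu/h\rfloor$, where $\nu$ is a small constant. Let $\mathcal P$ project on $N\le n_0$. Let $B'$ be $B$ with each analytic coefficient replaced by its Taylor polynomial of degree $n_0$. Following Combes and Thomas [21], we consider $\tilde B=e^NB'e^{-N}$.

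Each $x_j$ or $p_j$ is $\sqrt h$ times a combination of ladder operators. A product of $l\le3n_0$ such factors therefore has norm at most $(C\sqrt\nu)^l$ on the range of $\mathcal P$, with or without conjugation by $e^N$. For $l\ge2$, applying the two outer factors to the bra and the ket bounds its expectation value by $Ch\langle N+1\rangle(C\sqrt\nu)^{l-2}$.

Taylor coefficients grow at most geometrically, so these bounds can be summed when $\nu$ is small. For $u$ in the upper block and $v$ in the lower block, both in the range of $\mathcal P$, we obtain $\|\tilde B\mathcal P\|\le C$ and

$$\begin{gathered}|\langle u,\tilde Bu\rangle|\le C\sqrt\nu\,h\langle u,(N+1)u\rangle+Ch\|u\|^2,\\|\langle v,\tilde Bv\rangle|\le C(\sqrt\nu+h)\|v\|^2,\qquad|\langle u,\tilde Bv\rangle|+|\langle v,\tilde Bu\rangle|\le Ch\|u\|\|v\|.\end{gathered}\tag{D2}$$

The finite Hermitian matrix $\mathcal P(H_0+B')\mathcal P$ maps the oscillator ground state of the upper block to a vector of norm $O(h)$. It therefore has a normalized eigenvector $\psi_0$ with eigenvalue $E=O(h)$.

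Write $e^N\psi_0=u+v$, so that $\mathcal P(H_0+\tilde B-E)(u+v)=0$. We take the real part of the inner product of this equation with $u-v$. In the upper block $H_0\ge h\omega_{\min}(N+1)$, and in the lower block $H_0\le-\Delta+C(\nu+h)$. For small $\nu$ and $h$, Eq. (D2) then gives

$$h\langle u,Nu\rangle+\|v\|^2\le C_1h\|u\|^2 .$$

At least half of $\|u\|^2$ thus lies in $N\le2C_1$, where $e^N\le e^{2C_1}$. It follows that $\|e^N\psi_0\|\le C$, and hence

$$\|(H_0+B'-E)\psi_0\|=\|(1-\mathcal P)e^{-N}\tilde B\,e^N\psi_0\|\le Ce^{-n_0}.$$

Finally, let $\zeta$ be a smooth cutoff that equals one for $|\mathbf x|\le r_c/2$ and vanishes for $|\mathbf x|\ge r_c$. We choose $r_c$ small enough that the coefficients of $B-B'$ are $O(2^{-n_0})$ on its support. The commutator of $\zeta$ with the Hamiltonian involves only $\psi_0$ and $\mathbf p\psi_0$ in the region $|\mathbf x|\ge r_c/2$. With $l=\lfloor n_0/2\rfloor$, their norms there are at most

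$$(2/r_c)^{2l}\Big(\big\||\mathbf x|^{2l}\psi_0\big\|+\big\||\mathbf x|^{2l}\mathbf p\psi_0\big\|\Big)\le C\,(C\nu/r_c^2)^l,$$

which is exponentially small for small $\nu$. The normalized state $\psi\propto W\zeta\psi_0$ therefore satisfies Eq. (D1). Both $\|\mathbf x\psi_0\|$ and $\|(1-\Pi)\psi_0\|$ are $O(\sqrt h)$, so its excited-state fraction is $P+O(\sqrt h)$.

### 2. Survival probability

Set $\hbar=1$. Until a loss occurs, the state $\phi(t)$ evolves from $\psi$ under $H-i\mathcal L/2$. The operator $\mathcal L\ge0$ describes decay of the excited level and any absorption near the surfaces. The latter vanishes on the support of $\psi$, so $\langle\psi,\mathcal L\psi\rangle=\Gamma_e\langle P\rangle$.

Let $\psi_t=e^{-iEt}\psi$, $A(t)=\mathrm{Re}\langle\psi_t,\phi\rangle$ and $\varrho=\|(H-E)\psi\|$. Then

$$\frac{d}{dt}\big(4A-\|\phi\|^2\big)\ge-4\varrho-2\,\mathrm{Re}\langle\psi_t,\mathcal L\phi\rangle+\langle\phi,\mathcal L\phi\rangle\ge-4\varrho-\langle\psi,\mathcal L\psi\rangle\equiv-\frac1\tau .$$

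The left-hand bracket starts at 3, and $\|\phi\|^2\ge A^2$. Integration gives $(2-A)^2\le1+t/\tau$, so $A\ge1-t/2\tau$. The survival probability is at least $A^2\ge1-t/\tau$ for $t\le\tau$. Together with Eq. (D1), this proves Eq. (9).
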